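# Minimum Sum Vertex Cover near Cluster Graphs, Cliques and Split Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aute, Köhler and Panolan proved that Minimum Sum Vertex Cover (MSVC) is fixed-parameter tractable in $k+d$ when deleting $k$ vertices leaves disjoint cliques of size at most $d$. Their running time is doubly exponential. We reduce it to $2^{O((k+d)\log(k+d))}n^{O(1)}$ and extend tractability to arbitrary components of size at most $d$. We also settle both of their open questions. The parameter $d$ cannot be dropped, because MSVC is NP-hard for $k=13$. On the other hand, MSVC is fixed-parameter tractable in the distance to split graphs. Finally, we give exponentially faster algorithms for the distance to a clique.

## 1. Introduction

An *ordering* of an $n$-vertex graph $G$ is a bijection $\phi:V(G)\to[n]$. Given nonnegative vertex weights $w$, its cost is
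$$\operatorname{cost}(\phi)=\sum_{uv\in E(G)}\min\{\phi(u),\phi(v)\}+\sum_v w(v)\phi(v).$$
Weighted MSVC asks for an ordering of minimum cost. MSVC [8] is the case $w=0$. A *modulator* to a graph class is a set $M$ such that $G-M$ lies in the class. We write $k=|M|$ and assume $k\ge2$.

### Previous results

Aute and Panolan [3] proved that MSVC is fixed-parameter tractable (FPT) in the vertex cover number and in the clique modulator size. For vertex cover number $k$, the best bound is $2^{O(k\log k)}+O(n+|E|)$, due to Biniaz et al. [4]. For the parameters studied here, the best results are those of Aute, Köhler and Panolan [2]. The table omits polynomial factors and uses $B=\big(\binom{2^k+d}{d}-1\big)(k+1)^d$.

| $G-M$ | Previous best [2] | This paper |
|---|---|---|
| disjoint cliques of size $\le d$ | $[B(k+d)]^{O(B)}$ | $2^{O((k+d)\log(k+d))}$ |
| any components of size $\le d$ | not covered | $2^{O((k+d)^2\log(k+d))}$ |
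| disjoint cliques of any size | open | NP-hard for $k=13$ |
| one clique | $2^{O(k2^k)}$ | $2^{O(k\log k)}$ |
| one clique, integer weights on $G$ | XP | $2^{O(k^2\log k)}$ |
| split graph | XP; FPT open | $2^{O(k^2\log^3k)}$ |

### New results

**Theorem 1.** Suppose every component of $G-M$ has at most $d$ vertices.

(a) If the components are cliques, MSVC can be solved in time $2^{O((k+d)\log(k+d))}n^{O(1)}$.

(b) In general, it can be solved in time $2^{O((k+d)^2\log(k+d))}n^{O(1)}$. Thus MSVC is FPT in vertex integrity.

**Theorem 2.** MSVC is NP-hard on graphs that become a disjoint union of cliques after deleting 13 vertices.

**Theorem 3.** If $G-M$ is a clique, MSVC can be solved in time $2^{O(k\log k)}n^{O(1)}$.

**Theorem 4.** If $G-M$ is a clique and the weights lie in $\frac12\mathbb Z_{\ge0}$, weighted MSVC can be solved in time $2^{O(k^2\log k)}$ times a polynomial in the input length.

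**Theorem 5.** If $G-M$ is a split graph, MSVC can be solved in time $2^{O(k^2\log^3k)}n^{O(1)}$.

In each case a modulator can be found within the stated time by branching on forbidden induced subgraphs. Theorem 4 does not cover arbitrary rational weights, which the XP algorithm of [2] allows.

Theorem 4 also solves Optimal Linear Arrangement in time $2^{O(k^2\log k)}n^{O(1)}$ on graphs $H$ of vertex cover number $k$. Indeed, for $G=\overline H$ and $w=\frac12\deg_H$,
$$\sum_{uv\in E(H)}|\phi(u)-\phi(v)|=2\operatorname{cost}(\phi)-2\tbinom{n+1}{3}.$$
Lokshtanov's FPT algorithm for that problem [10] uses a quadratic program with exponentially many variables.

Notation introduced after Section 2 is local to its section.

## 2. Orderings and loads

We picture an ordering vertically with position 1 at the top, so $u$ is *below* $v$ if $\phi(u)>\phi(v)$.

An *allocation* gives each edge to one of its endpoints, called its *owner*. (These are the star partitions used in [4].) The *load* $r(v)$ is $w(v)$ plus the number of edges owned by $v$. An ordering *induces* the allocation that gives each edge to its upper endpoint. For every allocation and every ordering,
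$$\operatorname{cost}(\phi)\le\sum_v\phi(v)r(v),\tag{1}$$
with equality exactly when $\phi$ induces the allocation.

Let $\Phi$ be the minimum of the right side over $\phi$. It is attained exactly when the loads are nondecreasing upwards. For integer weights,
$$\Phi=\sum_{j\ge1}\binom{N_j+1}{2},\qquad N_j=|\{v:r(v)\ge j\}|.\tag{2}$$

**Lemma 6.** The optimal cost is the minimum of $\Phi$ over all allocations. In an optimal ordering, the induced loads are nondecreasing upwards. Permuting vertices of equal load preserves optimality and the induced allocation. In particular, vertices of equal load are nonadjacent.

*Proof.* By (1), $\Phi$ is always at least the optimal cost. For the allocation induced by an optimal ordering, the right side of (1) equals the optimal cost, so that ordering attains $\Phi$. Permuting equal loads leaves the right side unchanged, so (1) remains an equality. ∎

The monotonicity statement is well known [3, 8].

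Given an allocation and a clique $C$, the *level* $\delta(u)$ of $u\in C$ is its load without the edges inside $C$. To *sort* $C$, list its vertices by nondecreasing level and give each edge of $C$ to its later endpoint.

**Lemma 7.** Sorting a clique does not increase $\Phi$. In an optimal ordering, the levels in any clique are nondecreasing upwards.

*Proof.* Take $\phi$ attaining $\Phi$. Redistribute the positions occupied by $C$ so that levels are nondecreasing upwards, and give each edge of $C$ to its upper endpoint. These edges now contribute the least possible amount to $\sum\phi(v)r(v)$ for this set of positions. The term $\sum_{u\in C}\phi(u)\delta(u)$ does not increase, and it strictly decreases if the levels were out of order. Nothing else changes. ∎

Suppose now that $w=0$. Let $T_j$ be the set of the lowest $j$ vertices, and let $e(T_j)$ count the edges inside it. Then
$$\operatorname{cost}(\phi)=\sum_j e(T_j).\tag{3}$$
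Hence an optimal ordering restricts to an optimal ordering of $G[T_j]$, and this restriction can be replaced by any other optimal one.

Write $(v,y]$ for the set of vertices above $v$ and not above $y$. Moving $v$ to immediately above $y$ changes the cost by
$$\sum_{x\in(v,y]}\big(r(x)-r(v)-|N(v)\cap(v,x]|\big).\tag{4}$$
To see this, note that for each $x\in(v,y]$ the move replaces $v$ by $x$ in the set of vertices below $x$. The other sets in (3) are unchanged.

## 3. Small cliques: proof of Theorem 1(a)

Put $L=k+d$. Vertices outside $M$ always have load less than $L$. In an optimal ordering, the vertices of load at least $L$ therefore form a set $M^+\subseteq M$ at the top.

Guess $M^+$ and its order, and put $M'=M\setminus M^+$. By (3), it remains to solve $G-M^+$. For the correct guess, this graph has an optimal ordering with all loads less than $L$.

An *option* for a component $C$ of $G-M$ is an allocation of its incident edges in $G-M^+$ that is induced by an ordering of $C\cup M'$. There are at most $L!$ options. The *vector* of an option records

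- for each $0\le j<L$, the number of vertices of $C$ with load $j$;
- for each $m\in M'$, the number of edges given to $m$.

All entries lie in $[0,d]$. In the *default* option, $C$ owns all its edges to $M'$ and is sorted.

In the optimal ordering above, $M'$ owns at most $kL$ edges. By Lemma 7, some optimal allocation therefore uses the default option for all but at most $kL$ components. For this allocation, every partial sum of the differences (chosen vector minus default vector) lies in the box $[-kLd,kLd]^{L+|M'|}$. This box has $L^{O(L)}$ integer points.

Process the components one by one. Keep every reachable partial sum in the box, with one witness for each. Combine each final sum with each of the at most $k!$ allocations of $G[M']$ induced by orderings. These data determine the multiset of loads, and hence $\Phi$. Sorting the best allocation by load solves $G-M^+$, by Lemma 6. The total time over all guesses is $L^{O(L)}n^{O(1)}$. ∎

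## 4. Unbounded cliques: proof of Theorem 2

We first build a weighted instance with seven modulator vertices, and then remove the weights using six more. Each vertex of an Independent Set instance becomes a clique with two useful states. The two states give the modulator the same loads. The quadratic terms in (2) make the cliques of adjacent vertices interact.

We use the following description of a sorted clique $C$ with levels in $\{0,\dots,7\}$. Let $\theta_\ell$ count its vertices of level less than $\ell$. Its loads are distinct and form the set
$$\{0,\dots,|C|+6\}\setminus\{\theta_\ell+\ell-1:1\le\ell\le7\}.$$
We call $\theta_\ell+\ell-1$ its *$\ell$th hole*.

### 4.1 The source problem

Independent Set is NP-hard on graphs of maximum degree 3 [9]. Subdividing an edge twice raises the independence number by exactly one. After doing this to every edge, we can properly 3-colour the edges: first colour those at the original vertices, then the middle edges.

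So let $H$ be a graph on $[h]$ with a given proper 3-edge-colouring. We will compute its independence number $\alpha(H)$.

For a colour $\gamma$, put $\lambda_\gamma(i)=\min\{i,i'\}$ if $ii'$ is an edge of colour $\gamma$, and $\lambda_\gamma(i)=i$ if $i$ has no such edge. Define
$$a_i=\lambda_1(i),\qquad b_i=h\lambda_2(i),\qquad c_i=h^2\lambda_3(i).$$
For $i\ne i'$, the triples $(a_i,b_i,c_i)$ and $(a_{i'},b_{i'},c_{i'})$ agree in exactly one coordinate if $ii'\in E(H)$, and in none otherwise. The numbers $b_i+c_i-a_i$ are distinct, because reducing modulo $h$ and then modulo $h^2$ recovers the triple.

### 4.2 The weighted instance

Let $W=10h^3$ and $K=18h$. Let $\rho$ be the continuous function with $\rho(0)=0$ and slopes
$$K\text{ on }[0,3W],\qquad K^2\text{ on }[3W,11.5W],\qquad K^3\text{ on }[11.5W,\infty).$$
Its inverse $\tau$ is increasing and concave, and $K^3\tau$ is integral on integers. Put $s=\rho(20W)$.

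Define $p_A=7W+\frac1{6K}$ and $p_B=12W$. For $i\in[h]$ define
$$\begin{aligned}
\pi_{i1}&=a_i, & \pi_{i2}&=2W-b_i-c_i+\tfrac1{2K},\\
\pi_{i3}&=9W+b_i, & \pi_{i4}&=10W+c_i,\\
\pi_{i5}&=11W+\tfrac1{2K^2}, & \pi_{i6}&=18W-b_i-c_i-\tfrac1{2K^2},\\
\pi_{i7}&=19W+b_i+c_i-a_i.
\end{aligned}$$
These numbers are within $W/4$ of $0,2W,9W,10W,11W,18W,19W$, respectively. They satisfy
$$\sum_{\ell=2}^4\pi_{i\ell}=3p_A,\quad
\sum_{\ell=3}^6\pi_{i\ell}=4p_B,\quad
\sum_{\ell=1}^7\pi_{i\ell}=3p_A+4p_B,\quad
\pi_{i1}+\pi_{i7}=\pi_{i3}+\pi_{i4}.\tag{5}$$

The values $\rho(p_A)$, $\rho(p_B)$ and $\rho(\pi_{i\ell})$ for $\ell\in\{1,3,4,7\}$ are integers. For $\ell\in\{2,5\}$ we have $\rho(\pi_{i\ell})\in\mathbb Z+\frac12$. Put $g_{i\ell}=\rho(\pi_{i\ell})-1$ for $\ell\in\{3,4\}$, and $g_{i\ell}=\lfloor\rho(\pi_{i\ell})\rfloor$ otherwise. Then
$$\tau(g_{i\ell})\le\pi_{i\ell}\le\tau(g_{i\ell}+1).\tag{6}$$
Both inequalities have slack $1/(2K)$ for $\ell=2$, and slack $1/(2K^2)$ for $\ell=5$.

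**Modulator.** Take an independent set $M_0=A\cup B$ with $|A|=3$ and $|B|=4$. Put $p_m=p_A$ for $m\in A$ and $p_m=p_B$ for $m\in B$. Give $m$ the weight $\rho(p_m)-h$.

**Gadgets.** For each $i\in[h]$, create a clique $C_i$ containing three special vertices.

| Vertex | Weight | Neighbours in $M_0$ | Owned edges to $M_0$ in the reference state |
|---|---|---|---|
| $x_i$ | 1 | $A$ | all (level 4) |
| $y_i$ | 2 | $B$ | all (level 6) |
| $z_i$ | 0 | $A\cup B$ | none (level 0) |

The other vertices of $C_i$ are *fillers*. They have weights in $\{0,\dots,6\}$ and no neighbours outside $C_i$. Put $g_{i0}=-1$. Choose the fillers so that, in the reference state, exactly $g_{i,\ell+1}-g_{i\ell}-1$ vertices of $C_i$ have level $\ell$, for $0\le\ell\le6$. All these numbers are at least 2. So the choice is possible, and there is a filler of weight 0.

In the *reference allocation*, every gadget is in its reference state and every clique is sorted. The holes of $C_i$ are then $g_{i1},\dots,g_{i7}$, and each $m\in M_0$ has load $\rho(p_m)$.

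**Padding.** Put $\varepsilon_j=-3$ if $j=\rho(\pi_{i7})$ for some $i$, and $\varepsilon_j=0$ otherwise. Let $\Lambda=K^3s(h+13)$. We add isolated cliques so that the reference allocation satisfies
$$N_j^{\rm ref}=\text{const}-\Lambda\tau(j)+\varepsilon_j\qquad(1\le j\le s).\tag{7}$$

Let $\kappa_j\le h+7$ count the gadget and modulator vertices of reference load $j$. First add zero-weight cliques of size at most $s+1$, such that exactly $\Lambda(\tau(j+1)-\tau(j))+3$ of them have more than $j$ vertices, for $0\le j\le s$. This is possible because these numbers form a nonincreasing sequence of positive integers. At least $s(h+13)$ of the cliques have size $s+1$.

Next, for each $1\le j<s$, take $\kappa_j+3-\varepsilon_j+\varepsilon_{j+1}$ of the cliques of size $s+1$. This number lies in $[0,h+13]$, so there are enough of them. Replace each by a clique with $j$ vertices of weight 0 and $s-j$ vertices of weight 1. Its loads are $\{0,\dots,s\}\setminus\{j\}$.

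Now exactly $\Lambda(\tau(j+1)-\tau(j))+\varepsilon_j-\varepsilon_{j+1}$ vertices have load $j$, for $1\le j<s$. This proves (7). All sizes and weights are polynomial in $h$.

### 4.3 The optimum

**Lemma 8.** The weighted instance has optimal cost $\Phi^{\rm ref}-\alpha(H)$.

*Proof.* By Lemma 7, we need only consider allocations in which all gadget and padding cliques are sorted. All loads are then at most $s$. Put $\Delta_j=N_j-N_j^{\rm ref}$. The total load is fixed, so $\sum_j\Delta_j=0$. By (2) and (7),
$$\Phi-\Phi^{\rm ref}=\Lambda\Psi+\sum_j\big(\varepsilon_j\Delta_j+\tfrac12\Delta_j^2\big),
\qquad \Psi=-\sum_j\tau(j)\Delta_j.\tag{8}$$

Call a gadget *flipped* if $x_i$ and $y_i$ own none of their edges to $M_0$, while $z_i$ owns all of its edges to $M_0$. Call it *bad* if it is neither flipped nor in the reference state.

*Step 1: a lower bound on $\Psi$.* Let $t_{i\ell}$ be the displacement of the $\ell$th hole of $C_i$ from $g_{i\ell}$. Let $d_{im}\in\{-1,0,1\}$ be the change in the number of edges between $m$ and $C_i$ owned by $m$. Put $d_m=\sum_i d_{im}$.

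With $F(r)=\sum_{j=1}^r\tau(j)$, we have $\sum_j\tau(j)N_j=\sum_vF(r(v))$. Hence
$$\Psi=\sum_{i,\ell}\big[F(g_{i\ell}+t_{i\ell})-F(g_{i\ell})\big]
-\sum_m\big[F(\rho(p_m)+d_m)-F(\rho(p_m))\big].$$

By (6), the first bracket equals $\pi_{i\ell}t_{i\ell}+P_{i\ell}$ for some $P_{i\ell}\ge0$. Moreover, $P_{i2}\ge1/(2K)$ if $t_{i2}\ne0$, and $P_{i5}\ge1/(2K^2)$ if $t_{i5}\ne0$.

Within distance $h$ of $\rho(p_m)$, the function $\tau$ is linear. Its slope $\sigma_m$ is $K^{-2}$ for $m\in A$ and $K^{-3}$ for $m\in B$. Since $|d_m|\le h$, the second bracket equals
$$p_md_m+\tfrac12\sigma_md_m(d_m+1)\le p_md_m+h\sigma_m\sum_i|d_{im}|.$$
Therefore $\Psi\ge\sum_i\Psi_i$, where
$$\Psi_i=L_i+\sum_\ell P_{i\ell}-h\sum_m\sigma_m|d_{im}|,
\qquad L_i=\sum_\ell\pi_{i\ell}t_{i\ell}-\sum_mp_md_{im}.$$

*Step 2: the linear term.* Suppose a special vertex $u\in C_i$ owns its edges to $S\subseteq M_0$ and no other edges to $M_0$. Compared with owning none, this lowers each of the holes numbered $w(u)+1,\dots,w(u)+|S|$ by one. It also lowers the load of each $m\in S$ by one. Define
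$$\operatorname{val}(u)=\sum_{m\in S}p_m-\sum_{\ell=w(u)+1}^{w(u)+|S|}\pi_{i\ell}.$$
By (5), $\operatorname{val}(u)=0$ if $u$ owns all or none of its edges to $M_0$. In particular, this holds in the reference state. Thus
$$L_i=\operatorname{val}(x_i)+\operatorname{val}(y_i)+\operatorname{val}(z_i).$$

Now let $S$ be a nonempty proper subset of $N(u)\cap M_0$. If we round all $p_m$ and $\pi_{i\ell}$ to the nearest multiple of $W$, the least values of $\operatorname{val}(u)/W$ for $|S|=1,2,\dots$ are
$$x_i:\ 5,3;\qquad y_i:\ 3,5,6;\qquad z_i:\ 7,12,10,12,13,7.$$
Undoing the rounding loses at most $6W/4$. So $\operatorname{val}(u)\ge1$ in all these cases.

*Step 3: bad gadgets are not optimal.* If a special vertex of $C_i$ owns some but not all of its edges to $M_0$, then $\Psi_i\ge1-7h/K^2>0$.

Otherwise $L_i=0$. Let $\xi_x,\xi_y,\xi_z\in\{0,1\}$ indicate which special vertices differ from the reference state. Then
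$$t_{i2}=d_{im}=\xi_x-\xi_z\quad(m\in A),\qquad
t_{i5}=d_{im}=\xi_y-\xi_z\quad(m\in B).$$
There are three cases.

- If $\xi_x\ne\xi_z$, then $\Psi_i\ge\frac1{2K}-\frac{7h}{K^2}>0$.
- If $\xi_x=\xi_z\ne\xi_y$, then $\Psi_i\ge\frac1{2K^2}-\frac{4h}{K^3}>0$.
- If $\xi_x=\xi_y=\xi_z$, the gadget is not bad and $\Psi_i\ge0$.

So one bad gadget forces $\Psi>0$, and hence $\Psi\ge K^{-3}$ by integrality. The remaining sum in (8) is at least $-\frac12\sum_j\varepsilon_j^2=-9h/2$. Thus $\Phi-\Phi^{\rm ref}\ge s(h+13)-9h/2>0$.

*Step 4: allocations without bad gadgets.* Let $X\subseteq[h]$ index the flipped gadgets. A flip leaves the modulator loads unchanged. It lowers holes 1 and 7 by one, raises holes 3 and 4 by one, and fixes the others. Writing $\mathbf 1_j$ for the $j$th unit vector, we get
$$\Delta=\sum_{i\in X}\big(\mathbf 1_{\rho(\pi_{i1})}-\mathbf 1_{\rho(\pi_{i3})}-\mathbf 1_{\rho(\pi_{i4})}+\mathbf 1_{\rho(\pi_{i7})}\big).$$
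By (5), $\Psi=0$. Each summand has squared norm 4. By Section 4.1, the summands for $i\ne i'$ have inner product 1 if $ii'\in E(H)$, and 0 otherwise. So (8) becomes
$$\Phi-\Phi^{\rm ref}=-3|X|+2|X|+|E(H[X])|=|E(H[X])|-|X|.$$
Deleting one endpoint of each edge of $H[X]$ shows that this is at least $-\alpha(H)$. A maximum independent set attains equality. ∎

### 4.4 Removing the weights

Add a set $Z$ of six vertices, and join each clique vertex $u$ to $w(u)\le6$ of them. Attach $w(m)\ge2$ pendant vertices to each $m\in M_0$. Call the resulting unweighted graph $G_1$. Allocations of the weighted instance correspond to the allocations of $G_1$ in which all new vertices have load zero, and this correspondence preserves $\Phi$.

Vertices of load zero form an independent set. So their number in $G_1$ is at most
$$J=6+\sum_{m\in M_0}w(m)+(\text{number of gadget and padding cliques}).$$
Equality forces all new vertices to have load zero. Conversely, every sorted allocation of the weighted instance attains $J$, because every clique has a vertex of level 0.

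Obtain $G_2$ from $G_1$ by adding $\Omega=|V(G_1)||E(G_1)|+1$ isolated edges. By (2),
$$\Phi_{G_2}=\Phi_{G_1}+\Omega N_1+\tbinom{\Omega+1}2,$$
where $N_1$ is counted in $G_1$. Since $0\le\Phi_{G_1}<\Omega$, an optimal allocation first minimizes $N_1$. By Lemma 8, the optimal cost of $G_2$ is
$$\Phi^{\rm ref}-\alpha(H)+\Omega\,(|V(G_1)|-J)+\tbinom{\Omega+1}2.$$
The graph $G_2$ and all terms other than $\alpha(H)$ are computable in polynomial time. Deleting the 13 vertices of $M_0\cup Z$ from $G_2$ leaves disjoint cliques. This proves Theorem 2. ∎

## 5. One clique: proof of Theorem 3

Let $Q=V(G)\setminus M$. Once the positions of $M$ are known, the total cost of the edges inside $Q$ and inside $M$ is fixed. Placing $u\in Q$ at a free position $t$ adds $\sum_{m\in N(u)\cap M}\min\{t,\phi(m)\}$. So the best completion is a minimum-cost bipartite matching. It suffices to list $2^{O(k\log k)}$ candidates for the positions of $M$.

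Choose an optimal ordering that minimizes $\sum_{m\in M}\phi(m)$. Number $M$ upwards as $m_1,\dots,m_k$. For $0\le j\le k$, *block $j$* consists of the vertices of $Q$ with exactly $j$ vertices of $M$ below them.

If $m\in M$ has $q$ vertices of $Q$ below it, then $r(m)\ge q-1$ by Lemma 6. So at most $k$ of these $q$ vertices are non-neighbours of $m$. Call $u\in Q$ *regular* if it is adjacent to every vertex above it. All but at most $k^2$ vertices of $Q$ are regular.

For $u\in Q$, let $\bar d(u)$ count its non-neighbours in $M$. Let $\beta(u)$ be the largest index of such a non-neighbour, or 0 if there is none. Let $c_j$ be the least value of $\bar d$ on the regular vertices of block $j$, or $k+1$ if there are none.

**Claim.** Every regular vertex $v$ lies in block
$$j(v)=\min\{j\ge\beta(v):c_j\le\bar d(v)\}.$$

*Proof.* The index of the block of $v$ belongs to this set. Suppose a smaller index $j$ does too. Choose a regular $u$ in block $j$ with $\bar d(u)\le\bar d(v)$. Let $x_1,\dots,x_p$ be the vertices between $u$ and $v$, listed upwards. They include $m_{j+1}$. All non-neighbours of $u$ and of $v$ lie below $u$.

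We compare two opposite moves, as [2] does for twins. By (3) and (4), moving $u$ to immediately below $v$, or moving $v$ to immediately above $u$, changes the cost by
$$\sum_{i=1}^p\big(r(x_i)-r(u)-i\big)
\quad\text{or}\quad
\sum_{i=1}^p\big(r(u)+i+\bar d(u)-\bar d(v)-r(x_i)\big),$$
respectively. Both changes are nonnegative, and their sum is $p(\bar d(u)-\bar d(v))\le0$. So both are zero. The second move raises $m_{j+1}$ and lowers no vertex of $M$. This contradicts the choice of the ordering. ∎

Guess the order of $M$ and the numbers $c_0,\dots,c_k$. Compute $j(v)$ for all $v\in Q$, taking $j(v)=k$ if the set is empty. For the correct guess, the number of vertices of $Q$ below $m_i$ differs from $|\{v:j(v)<i\}|$ by at most $k^2$. Guess these differences too. This gives at most $k!\,(k+2)^{k+1}(2k^2+1)^k=2^{O(k\log k)}$ candidates. ∎

## 6. A quadratic optimization lemma, and Theorem 1(b)

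The next lemma is only a tool, and we do not claim it as new. More general frameworks for objectives of low dimension appear in [5, 6]. We give a direct proof of the bound we need, using the gradient argument of Lokshtanov [10] and of Ari and Hildebrand [1].

**Lemma 9.** Let $\Delta\ge2$, and let $Z_1,\dots,Z_n\subseteq\{0,\dots,\Delta\}^D$ be nonempty sets, given as lists. Let $f(z)=z^{\mathsf T}Bz+b^{\mathsf T}z$, where $B$ is a symmetric integer matrix with entries in $[-\Delta,\Delta]$ and $b\in\mathbb Z^D$. One can find $z_i\in Z_i$ minimizing $f(\sum_i z_i)$ in time $(D\Delta)^{O(D^2)}$ times a polynomial in the input length.

*Proof.* Put $\Gamma=(2D\Delta)^D$. Call an integer vector *small* if its entries are bounded in absolute value by a sufficiently large fixed power of $\Gamma$.

Let $z^*=\sum_i z_i^*$ be the lexicographically least optimal sum. A *move* of index $i$ is a nonzero vector in $Z_i-z_i^*$. A vector is *frequent* if it is a move of at least $\Gamma^7$ indices. If we add at most $\Gamma^7$ frequent vectors to $z^*$, with repetitions allowed, we get a feasible sum, since we can use distinct indices.

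Let $V$ be the largest linear subspace in the cone generated by the frequent vectors. It is a face of this cone, so it has a basis of frequent vectors. Let $E$ be the matrix with this basis as its columns; it is empty if $V=\{0\}$.

*Directions in $V$.* Let $v\in V$ be a nonzero integer vector with $\|v\|_\infty\le\Gamma^4$. By Carathéodory's theorem and Cramer's rule, there are integers $1\le\gamma_\pm\le\Gamma$ such that $\gamma_+v$ and $-\gamma_-v$ are sums of at most $\Gamma^6$ frequent vectors. So $z^*\pm\gamma v$ are both feasible for $\gamma=\gamma_+\gamma_-$. Optimality gives
$$|v^{\mathsf T}(2Bz^*+b)|\le\gamma\,v^{\mathsf T}Bv.$$
Also $v^{\mathsf T}Bv\ne0$. Otherwise both points would be optimal, and one of them is lexicographically smaller than $z^*$.

Applying this to the columns of $E$ shows that $\xi=E^{\mathsf T}(2Bz^*+b)$ is small. Moreover, $E^{\mathsf T}BE$ is nonsingular. If it were singular, Cramer's rule would give a nonzero integer kernel vector $\mu$ with $\|\mu\|_\infty\le\Gamma^3$. Then $v=E\mu$ would contradict the previous paragraph.

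*Locating $z^*$ modulo $V$.* Consider the system with $c^{\mathsf T}e=0$ for frequent $e\in V$, and $c^{\mathsf T}e\ge1$ for frequent $e\notin V$. It is feasible because $V$ is a face. Applying Cramer's rule to a minimal face of its solution set and clearing the denominator gives a small solution $c$.

Let $z_i^c$ be the first minimizer of $c^{\mathsf T}z$ in the list $Z_i$, and put $z^c=\sum_i z_i^c$. At most $(2\Delta+1)^D\Gamma^7$ indices have a move that is not frequent. For every other index, $z_i^c-z_i^*$ is zero or frequent, and its inner product with $c$ is nonpositive. So it lies in $V$. Consequently,
$$z^*=z^c+\eta+E\lambda$$
for a small vector $\eta$ and a real vector $\lambda$. The nonsingular system
$$2E^{\mathsf T}BE\lambda=\xi-E^{\mathsf T}\big(2B(z^c+\eta)+b\big)$$
determines $\lambda$. Hence $(E,c,\eta,\xi)$ determines $z^*$. There are $(D\Delta)^{O(D^2)}$ such tuples, and we enumerate them all.

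*Testing a candidate.* We must decide whether a candidate equals $\sum_i z_i$ for some $z_i\in Z_i$. Use one binary variable per list element, $D$ linking equations, and one local equation per list. Eisenbrand, Hunkenschröder and Klein [7] solve block integer programs with $r$ linking rows, $s$ local rows per block and entries bounded by $\Delta$ in time $(rs\Delta)^{O(r^2s+rs^2)}$ times a polynomial. The blocks need not be identical. Apply this with $r=D$ and $s=1$, and return the best feasible candidate. ∎

**Proof of Theorem 1(b).** Put $L=k+d$. For each component $C$ of $G-M$, list the at most $2^{dL}$ allocations of its incident edges. Record their vectors as in Section 3, with $M'=M$. A sum of one vector per component specifies

- the number $n_j$ of vertices outside $M$ with load $j$, for $0\le j<L$;
- the number $y_m$ of edges to $G-M$ owned by $m$, for $m\in M$.

Enumerate the linear orders of the $k+L$ symbols in $M\cup\{0,\dots,L-1\}$. Allocate the edges inside $M$ according to the chosen order. Given an allocation of the other edges, form an ordering $\phi$ by replacing each symbol $j$ with the $n_j$ corresponding vertices.

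In $\sum_v\phi(v)r(v)$, a symbol with $a$ vertices above it contributes $j\big(an_j+\binom{n_j+1}2\big)$ if it is the number $j$. It contributes $(a+1)(y_m+\text{const})$ if it is the vertex $m$. Here $a$ is a constant plus a sum of some of the $n_i$. So twice the total is, up to a constant, a quadratic as in Lemma 9 with $D,\Delta=O(L)$.

Minimize it for each order of the symbols. By (1), the total always bounds $\operatorname{cost}(\phi)$ from above. By Lemma 6, it equals the optimal cost for some order and some allocation. The running time is $2^{O(L^2\log L)}n^{O(1)}$. ∎

## 7. One weighted clique: proof of Theorem 4

Let $Q=V(G)\setminus M$ and fix an optimal ordering. Define $m_1,\dots,m_k$ and the blocks as in Section 5, and guess the order of $M$. Let $q_j$ count the vertices of $Q$ below $m_j$. A vertex $u\in Q$ in block $j$ has level
$$\delta_j(u)=w(u)+|N(u)\cap\{m_1,\dots,m_j\}|\in\tfrac12\mathbb Z.$$
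Its load is its level plus the number of vertices of $Q$ below it.

**Separating the levels.** Put $\sigma_j=r(m_j)-q_j$. By Lemmas 6 and 7, the levels below $m_j$ are at most $\sigma_j+1$, and those above $m_j$ are at least $\sigma_j$.

Let $\lambda_j$ be the maximum of $\sigma_j$ and the levels below $m_j$. Then $\sigma_j\le\lambda_j\le\sigma_j+1$. The levels below $m_j$ are at most $\lambda_j$, and those above are at least $\lambda_j$. Also $\lambda_j\le\lambda_{j+1}$. If block $j$ is nonempty, compare both with a level in it. If it is empty, use $\sigma_j\le\sigma_{j+1}$.

Let $\nu_j(t)$ count the non-neighbours of $m_j$ in $Q$ of weight at most $t$. Every vertex of $Q$ below $m_j$ has weight at most $\lambda_j$. Every vertex of $Q$ of weight at most $\lambda_j-k-1$ is below $m_j$. Now $\sigma_j$ equals $w(m_j)$, plus the number of lower neighbours of $m_j$ in $M$, minus the number of its lower non-neighbours in $Q$. Therefore
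$$w(m_j)-\nu_j(\lambda_j)\le\lambda_j\le w(m_j)+k-\nu_j(\lambda_j-k-1).$$

Compute the least $t_j\in\frac12\mathbb Z$ with $t_j+\nu_j(t_j)\ge w(m_j)$. Since $t+\nu_j(t)$ is increasing, we get $t_j\le\lambda_j<t_j+k+1$. So we can guess $\lambda_1\le\dots\le\lambda_k$ from at most $(2k+2)^k$ possibilities. Put $\lambda_0=-\infty$ and $\lambda_{k+1}=\infty$.

**Only $O(k)$ counts can vary.** Call block $j$ *admissible* for $u$ if $\lambda_j\le\delta_j(u)\le\lambda_{j+1}$. Discard the guess if some vertex has no admissible block. We optimize over all assignments to admissible blocks, with each block sorted by level. In all these orderings, levels are nondecreasing upwards along $Q$.

Call $u$ *flexible* if it has at least two admissible blocks. Let $j<j'$ be the first and last of them, and put $J_u=[\delta_j(u),\delta_{j'}(u)]\cap\frac12\mathbb Z$. This set contains all possible levels of $u$, as well as $\lambda_{j+1},\dots,\lambda_{j'}$. Hence
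$$|J_u|\le2(j'-j)+1\le3\,|\{i:\lambda_i\in J_u\}|.$$

Let $U$ be the union of the sets $J_u$. A minimal subfamily of these intervals with union $U$ covers each point at most twice. So $|U|\le6k$.

A *bin* is a pair $(j,\ell)$ with $\ell\in\frac12\mathbb Z$ and $\lambda_j\le\ell\le\lambda_{j+1}$. A level $\ell$ belongs to $1+|\{i:\lambda_i=\ell\}|$ bins. Thus the flexible vertices can use at most $7k$ bins in total.

**The objective.** Let $n_{j\ell}$ count the vertices of level $\ell$ in block $j$. Let $L_\ell$ count the vertices of $Q$ of level at least $\ell$. Let $y_j$ and $\mu_j$ count the lower neighbours of $m_j$ in $Q$ and in $M$, respectively. Up to a constant, the cost is
$$\sum_{j=1}^k\binom{q_j}2
+\frac12\sum_{\ell\in\frac12\mathbb Z,\ \ell>0}\binom{L_\ell+1}2
+\sum_{j,\ell}(k-j)\,\ell\,n_{j\ell}
+\sum_{j=1}^k(|Q|-q_j+k-j+1)\big(w(m_j)+\mu_j+y_j\big).$$
The first sum is the delay that $M$ causes to the edges inside $Q$. The next two together equal $\sum_{u\in Q}\phi(u)\delta(u)$, where we split $\phi(u)$ into the position within $Q$ and the number of modulator vertices above $u$. The last sum is $\sum_j\phi(m_j)r(m_j)$.

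Take as variables the contributions of the flexible vertices to their at most $7k$ bins and to $y_1,\dots,y_k$. Each flexible vertex chooses one $0/1$ vector from a list. For $\ell\notin U$, the number $L_\ell$ is constant. So the quadratic part of the cost comes from at most $8k$ products of linear forms with coefficients in $\{0,\pm1\}$.

Four times the cost is therefore, up to a constant, a quadratic as in Lemma 9 with $D,\Delta=O(k)$. Solve it for every guess and return the cheapest ordering found. ∎

## 8. Split graphs: proof of Theorem 5

Partition $V(G)\setminus M$ into a clique $Q$ and an independent set $I$, and put $K=k+1$. By Lemma 6, there is an optimal ordering in which each vertex of $Q$ is lowest among the vertices of its load. Fix such an ordering, and let $P$ be the set of vertices of $I$ with positive load.

We will bound $|P|$, list few candidates for $P$, and replace $I\setminus P$ by weights. The use of weights and the surplus below are adapted from [2], which proves a related $O(k^3)$ bound. The empty set will be one of our candidates, so assume $P\ne\emptyset$. Let $y$ be the highest vertex of $I$.

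Let $q[x]$ count the vertices of $Q$ at or below $x$. Define the *surplus* $s(x)=r(x)+1-q[x]$. Loads are nondecreasing upwards, and they increase strictly on reaching a vertex of $Q$. So $s$ is nondecreasing upwards and nonnegative.

For $v\in Q$, the surplus $s(v)$ counts the lower neighbours of $v$ outside $Q$. For $u\in I$,
$$s(u)=1+\#\{\text{lower neighbours in }M\}-\#\{\text{lower non-neighbours in }Q\}.\tag{9}$$
Consequently, each $u\in I$ has at most $K$ lower non-neighbours in $Q$, and $0\le s(x)\le K$ for all $x$ at or below $y$. List the vertices of $Q$ below $y$ upwards as $v_1,\dots,v_q$.

**Lemma 10.** $|P|=O(k\log k)$.

*Proof.* Let $b$ count the vertices of $P$ with at most $2K$ vertices of $Q$ below them. We first show that $b=O(K\log K)$. This follows from a theorem of Zhang and Cao [11], but we include a short argument.

Suppose $b>0$, and consider the bottom set ending at the highest of these $b$ vertices. It has a vertex cover of size at most $\tau=3K$, and all its loads are at most $\tau$. Within this set, $S_j=\sum_{i\le j}e(T_i)$ is the optimal cost of $G[T_j]$. Putting the cover on top shows that $S_j\le\tau e(T_j)$. Therefore
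$$S_j=S_{j-1}+e(T_j)\ge(1+1/\tau)S_{j-1}.$$
If the set has $b'\ge b$ vertices of positive load, we get $(1+1/\tau)^{b'-1}\le\tau^2b'$. So $b=O(K\log K)$.

If $q\le2K$, we are done. Otherwise, let $a_i$ count the vertices of $I$ above $v_i$. For $i\ge2$ these all lie in $P$, because $r(v_2)\ge1$. Thus $|P|=b+a_{2K+1}$.

Choose $j\in\{2K+1,\dots,q\}$ maximizing $a_j/2+s(v_{j-2K+1})$, and put $a=a_j$. Then $a\ge a_{2K+1}-2K$. So at most $b+2K$ vertices of $P$ lie below $v_j$, and it remains to bound $a$.

Choose $v$ uniformly at random from the $2K$ vertices $v_{j-2K+1},\dots,v_j$. Each vertex of $I$ above $v_j$ is adjacent to $v$ with probability at least $1/2$. Moving $v$ to immediately above $y$ cannot reduce the cost. Since $v$ is adjacent to the rest of $Q$, formula (4) gives
$$\sum_{x\in(v,y]}\Big(|N(v)\cap I\cap(v,x]|+s(v)-s(x)\Big)\le0.$$
We bound the expectation from below by splitting the terms into three groups.

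1. There are at most $b+5K$ terms for which $x\in M$ or $x$ is not above $v_j$. Each is at least $-K$.

2. For $x=v_i$ with $i>j$, the choice of $j$ shows that the expected term is at least
$$\tfrac12(a_j-a_i)+s(v_{j-2K+1})-s(v_i)\ \ge\ s(v_{i-2K+1})-s(v_i).$$
Summing over $i$ counts each increment of $s$ at most $2K$ times. So these terms total at least $-2K^2$.

3. If $x$ is the $p$th vertex of $I$ above $v_j$, the expected term is at least $p/2-K$. These terms total at least $a^2/4-Ka$.

Hence $a^2/4-Ka\le K(b+7K)$. This gives $a=O(K+\sqrt{Kb})$, and so $|P|\le a+b+2K=O(k\log k)$. ∎

Let $t=O(k\log k)$ be an integer bound on $|P|$ given by this proof, and put $R=(t+1)K+t$. Call a vertex *light* if it has at most $R$ neighbours in $I$.

**Lemma 11.** There is a set $X$ of at most three light vertices of $Q$ such that every vertex of $P$ is adjacent to a vertex of $X$ or to a light vertex of $M$.

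*Proof.* The upper neighbours in $I$ of any vertex have positive load, so there are at most $t$ of them. Each $v_i$ therefore has at most $s(v_i)+t\le K+t$ neighbours in $I$ and is light. We divide the vertices $u\in P$ into three classes.

1. *Vertices with $q[u]>tK$.* There are at most $t$ of them, and each has at most $K$ non-neighbours among $v_1,\dots,v_{tK+1}$. So if this class is nonempty, a single $v_i$ is adjacent to all of it. Put that vertex in $X$.

2. *Vertices with $q[u]\le tK$ and a lower neighbour $m\in M$.* Here $r(m)\le r(u)\le tK+k$. So $m$ has at most $r(m)+t\le R$ neighbours in $I$ and is light.

3. *The remaining vertices.* Such a vertex $u$ has no lower neighbour in $M$. By (9), it has at most one lower non-neighbour in $Q$. Since $r(u)>0$, it has a lower neighbour in $Q$. So it is adjacent to $v_1$ or $v_2$. Put these two vertices in $X$ if they exist. ∎

**The algorithm.** Enumerate the $O(n^3)$ sets $X$ of at most three light vertices of $Q$. The vertices of $X$ and the light vertices of $M$ have at most $(k+3)R=k^{O(1)}$ neighbours in $I$ altogether. Enumerate all subsets $P'$ of these neighbours with $|P'|\le t$. There are $2^{O(k\log^2k)}$ subsets for each $X$. By Lemmas 10 and 11, one candidate is $P$.

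For each candidate $P'$, place $I\setminus P'$ at the bottom. The cost of any such ordering equals the weighted cost of its restriction to $G[Q\cup M\cup P']$, with weights
$$w(x)=|N(x)\cap(I\setminus P')|.$$
This instance has the clique modulator $M\cup P'$, of size $O(k\log k)$. Theorem 4 solves it in time $2^{O(k^2\log^3k)}n^{O(1)}$. Return the cheapest ordering found.

The vertices of $I\setminus P$ have load zero in our optimal ordering. By Lemma 6, they can be moved to the bottom without changing the cost. So the candidate $P'=P$ yields an optimal ordering. This proves Theorem 5. ∎
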